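\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\V}{\mathcal V}
\newcommand{\Cl}{\mathcal C}

\begin{document}

\title[Thresholds for Poisson cylinders]{Strong percolation and first-passage thresholds for Poisson cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set left vacant in $\R^d$, $d\ge3$, by a Poisson family of infinite cylinders. We prove two equalities between critical parameters of this rigid, long-range model. The first is a sharp transition for first-passage percolation: at the threshold for exponential decay, the number of cylinders that a path must meet in order to travel a distance $R$ drops from order $R$ to $O(\log R)$. The second states that a polynomial upper bound on a disconnection probability, local uniqueness of crossing clusters, and stretched exponential decay of disconnection all define the same threshold. Both rest on a bound for the number of cylinders to be deleted, which comes from Harris' inequality and gives a bridging lemma valid conditionally on the entire configuration. Full sharpness of the percolation transition would say that the two thresholds coincide, and we do not prove this.
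\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

For Bernoulli percolation, every parameter other than the critical one belongs to one of two well-understood regimes. Below it connections are exponentially unlikely. Above it large clusters are locally unique \cite{GM}; see \cite{DERST} for a recent proof. Similar statements now hold for two models with polynomially decaying correlations, the level sets of the Gaussian free field \cite{DGRS} and the vacant set of random interlacements \cite{DGRST1,DGRST2}. All these proofs reveal part of the configuration and then exploit the randomness that remains.

The cylinder model of Tykesson and Windisch \cite{TW} leaves very little such randomness. Its obstacles are neighbourhoods of infinite straight lines, so observing a short piece of one determines all of it. The vacant set is known to undergo a non-trivial phase transition, by \cite{TW} for $d\geq4$ and by Hil\'ario, Sidoravicius and Teixeira \cite{HST} for $d=3$. Alves and Teixeira \cite{AT} proved a decoupling inequality and deduced transience of the vacant set at small intensity, and they asked whether the transition is sharp. As far as we know, the published descriptions of either phase require the intensity to be very small or very large.

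This article gives an exact threshold on each side of the transition, together with a description of what happens across it.

\subsection{Main results}

Let $d\ge3$. Write $B(x,r)$ for the closed Euclidean ball and $S(x,r)$ for its boundary, and abbreviate these to $B_r$ and $S_r$ when $x=0$. Let $\mu$ be the isometry-invariant measure on the space $\LL$ of lines, normalized so that the lines meeting $B_1$ have measure $1$. Take a Poisson process on $\LL\times(0,\infty)$ with intensity $\mu\otimes du$, and let $\omega^u$ be the set of lines with label at most $u$. The \emph{cylinder} of a line is its closed $1$-neighbourhood. For a set of lines $\omega$, let $\V(\omega)$ be the complement of the union of their cylinders, and put $\V^u=\V(\omega^u)$. Connected components are called clusters. The percolation threshold is
\[
u_*=\sup\{u:\ \P[\V^u\text{ has an unbounded cluster}]>0\}.
\]

On the subcritical side, let $p_u(R)=\P[B_R\leftrightarrow S_{2R}\text{ in }\V^u]$ and
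\[
u_+=\inf\big\{u>0:\ \limsup_{R\to\infty}R^{-1}\log p_u(R)<0\big\}.
\]
Let $T^u(A,A')$ be the least number of distinct cylinders of $\omega^u$ met by a continuous path from $A$ to $A'$. Equivalently, it is the least number of cylinders whose deletion connects $A$ to $A'$ in the vacant set.

\begin{theorem}\label{thm:fpp}
For every $d\ge3$ one has $u_+<\infty$, and the following hold for all $R\geq1$ and $t\ge0$, with $c,C>0$ depending on $d$ and $u$.
\begin{enumerate}
\item[(i)] If $u>u_+$, then $\P[T^u(B_R,S_{2R})\le cR]\le Ce^{-cR}$.
\item[(ii)] If $u<u_+$, then $\P\big[\sup_{x,y\in B_R}T^u(x,y)\ge t\big]\le CR^{6d}e^{-ct}$.
\end{enumerate}
\end{theorem}

Thus no growth rate between $\log R$ and $R$ occurs, except possibly at $u_+$. The supremum in (ii) is at least of order $\log R/\log\log R$ at every intensity; see Remark~\ref{rem:optimal}.

\begin{corollary}\label{cor:time}
For each $u>0$ there is a constant $\tau(u)$ such that $T^u(0,ne)/n\to\tau(u)$ almost surely, for every unit vector $e$. If $u>u_+$, then $\tau(u)>0$. If $u<u_+$, then $\tau(u)=0$, and almost surely some unbounded path from the origin meets only $O(\log R)$ cylinders before it first reaches $S_R$.
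\end{corollary}

Kesten \cite{Kes} identified the threshold for positivity of the time constant in independent first-passage percolation. Versions for the Boolean model and for dependent fields under decoupling assumptions are in \cite{GT,DG,AP}. Corollary~\ref{cor:time} is a counterpart for cylinders, away from the single value $u_+$.

On the supercritical side we compare three parameters. For $v'<v$, let $U(R,v,v')$ be the event that
\begin{itemize}
\item $B_R\leftrightarrow S_{8R}$ in $\V^v$, and
\item the clusters of $\V^v\cap B_{5R}$ that meet both $B_{2R}$ and $S_{5R}$ all lie in one cluster of $\V^{v'}\cap B_{5R}$.
\end{itemize}
Define
\begin{align*}
\tilde u&=\sup\big\{u:\ \liminf_{R\to\infty}R^d\,\P[B_{R^\beta}\not\leftrightarrow S_R\text{ in }\V^u]=0\text{ for all }\beta\in(0,1)\big\},\\
\bar u&=\sup\big\{u:\ \lim_{R\to\infty}\P[U(R,v,v')]=1\text{ for all }0<v'<v\le u\big\},\\
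u_-&=\sup\big\{u:\ \exists\rho>0,\ \P[B_R\not\leftrightarrow\infty\text{ in }\V^u]\le e^{-R^\rho}\text{ for all large }R\big\}.
\end{align*}

\begin{theorem}\label{thm:super}
For every $d\ge3$ one has $\tilde u=\bar u=u_->0$.
\end{theorem}

The condition defining $\tilde u$ concerns a monotone event, needs to hold only along a sequence of scales, and involves no uniqueness. The corresponding implication for the free field is due to Duminil-Copin, Goswami, Rodriguez and Severo \cite[Proposition~1.5]{DGRS}, and for interlacements to the same authors with Teixeira \cite{DGRST1}. Note that our uniqueness event contains a sprinkling, and that we claim no rate for it. Theorem~\ref{thm:super} has the following consequence, in the spirit of Pisztora's theorem \cite{Pis}.

\begin{corollary}\label{cor:slab}
Let $d\ge4$. If $\V^u\cap(\R^2\times[-w,w]^{d-2})$ has an unbounded cluster with positive probability for some $w$, then $\P[U(R,v,v')]\to1$ for all $0<v'<v<u$.
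\end{corollary}

Clearly $u_-\le u_*\le u_+$. The sharpness question of \cite{AT}, in its strong form, asks whether $u_-=u_+$, and \emph{this is not settled here}. Our results confine any counterexample to the following behaviour. If $u_-<u<u_+$, then the probabilities of $\{B_R\leftrightarrow S_{2R}\}$ and, for some $\beta$, of $\{B_{R^\beta}\not\leftrightarrow S_R\}$ are both bounded below by powers of $R$. Moreover, with high probability any two points of $B_R$ can be connected by deleting $O(\log R)$ cylinders.

\subsection{Key strategy: deletion and sprinkling}

We begin with a finite-size criterion.

\begin{proposition}\label{prop:paths}
There are $c_0,C_0>0$, depending only on $d$, with the following property. If $u>0$, $r\ge1$ and $D\ge3r$ satisfy
\begin{equation}\label{eq:criterion}
(D/r)^{2d}\exp\big(C_0u(r^2/D)^{d-1}\big)\,p_u(r)\le c_0,
\end{equation}
then the bound of Theorem~\ref{thm:fpp}(i) holds at intensity $u$.
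\end{proposition}

Below $u_+$ the criterion fails at every scale, so connections have at least polynomially small probability. The next lemma turns this statement about rare configurations into one about typical configurations at a lower intensity.

\begin{lemma}[Deletion inequality]\label{lem:deletion}
Let $E$ be a decreasing event that contains the empty configuration and depends only on the lines in a set of finite measure. Let $N_E(\omega)$ be the least number of lines to be deleted from $\omega$ in order to obtain a configuration in $E$. For $0<v<u$,
\[
\E\big[(u/v)^{N_E(\omega^v)}\big]\le\frac{\P[\omega^v\in E]}{\P[\omega^u\in E]}.
\]
\end{lemma}

This is related to the sprinkling inequality of \cite{ACCFR} and to Talagrand's concentration inequalities \cite{Tal}. Its discrete analogue follows from the four functions theorem \cite{AD}, and we do not claim the inequality itself as new. It gives Theorem~\ref{thm:fpp}(ii). It also shows that, \emph{given the whole configuration}, two clusters visiting a typical ball of radius $m$ are joined by an independent thinning with probability at least $m^{-C}$. This takes the place of the finite-energy property in the proof of the next result.

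\begin{proposition}\label{prop:unique}
Let $0<v'<v<u_+$. There is $\beta\in(0,1)$ such that, as $R\to\infty$,
\[
\P[U(R,v,v')^c]\le CR^d\,\P[B_{(12R)^\beta}\not\leftrightarrow S_{12R}\text{ in }\V^v]+o(1).
\]
\end{proposition}

We merge clusters in successive rounds of sprinkling, following Benjamini and Tassion \cite{BT}. The coarse-grained form of their argument, which combines a disconnection estimate with a bridging lemma, is that of \cite[Section~4]{DGRS}. Cylinders raise an additional difficulty. A cluster may run alongside one of them, so that all attempts to connect it require deleting the same line. We therefore construct bridges that avoid any two prescribed cylinders, and we show that no three cylinders travel together over a long distance.

The last ingredient is a renormalization for events that need not be monotone.

\begin{proposition}\label{prop:renorm}
There are $\varepsilon_0,\rho,c,C>0$, depending only on $d$, with the following property. Fix $R>0$. Suppose that each $x\in\Z^d$ is declared bad on an event that has probability at most $\varepsilon_0$ and is determined by the labelled lines passing within distance $9R$ of $Rx$. Then, for all $n\geq1$,
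\[
\P\big[\text{no infinite path of good vertices starts in }[-n,n]^d\big]\le Ce^{-cn^\rho}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:super}, given Propositions~\ref{prop:unique} and~\ref{prop:renorm}]
Take $R=1$ and call $x$ bad if a cylinder of $\omega^u$ meets $B(x,1)$. For small $u$, Proposition~\ref{prop:renorm} applies and gives $u_->0$.

Next we claim that
\begin{equation}\label{eq:implication}
\P[U(R,v,v')^c]\le\varepsilon_0\text{ for some }R\ge1\quad\Longrightarrow\quad v'\le u_-.
\end{equation}
Call $x$ good if the translate of $U(R,v,v')$ by $Rx$ occurs. In that case let $K_x$ be the cluster of $\V^{v'}\cap B(Rx,5R)$ containing the crossing clusters. Let $x,x'$ be good neighbours. A path in $\V^v$ from $B(Rx,R)$ to $S(Rx,8R)$ starts in $B(Rx,2R)\cap B(Rx',2R)$ and leaves both balls of radius $5R$, so its starting point lies in $K_x\cap K_{x'}$. An infinite good path from $x$ therefore produces an unbounded cluster of $\V^{v'}$ meeting $B(Rx,R)$, and \eqref{eq:implication} follows from Proposition~\ref{prop:renorm}. In particular $\bar u\le u_-$.

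The condition defining $\tilde u$ rules out exponential decay of $p_u$, so $\tilde u\le u_+$. If $v'<v<\tilde u$, then Proposition~\ref{prop:unique} provides an $R$ as in \eqref{eq:implication}. Hence $\tilde u\le u_-$.

Finally, if $v<u_-$, then $R^d\,\P[B_{R^\beta}\not\leftrightarrow S_R\text{ in }\V^v]\to0$ for every $\beta$. This gives $u_-\le\tilde u$ and, by Proposition~\ref{prop:unique}, $u_-\le\bar u$.
\end{proof}

\subsection*{Organization of the paper}
Section~\ref{sec:renorm} proves Propositions~\ref{prop:paths} and~\ref{prop:renorm}, and with them Theorem~\ref{thm:fpp}(i). Section~\ref{sec:bridge} contains the deletion inequality, the proof of Theorem~\ref{thm:fpp}(ii) and the bridging lemma. Proposition~\ref{prop:unique} is proved in Section~\ref{sec:unique}, and the two corollaries in Section~\ref{sec:cor}.

\subsection*{Notation}
Constants $c,C$ may change at each occurrence. They depend on $d$ and, once these are fixed, on the intensities. For $A\subset\R^d$, let $\LL_A$ be the set of lines whose cylinder meets $A$. Then $\mu(\LL_{B_r})=(r+1)^{d-1}$, and for $r\ge1$ and $x\ne y$,
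\begin{equation}\label{eq:two}
\mu\big(\LL_{B(x,r)}\cap\LL_{B(y,r)}\big)\le C\big(r^2/|x-y|\big)^{d-1}.
\end{equation}
Indeed, the direction of such a line must be within angle $Cr/|x-y|$ of $\pm(x-y)$.

We use Harris' inequality for Poisson processes \cite[Theorem~20.4]{LP}: bounded decreasing functions are positively correlated. We also use Finner's inequality \cite{Fin} in the following form. Suppose that $A_i$ is determined by the labelled lines in $\Lambda_i\subset\LL$, and that no line belongs to three of $\Lambda_1,\dots,\Lambda_n$. Then
\begin{equation}\label{eq:finner}
\P[A_1\cap\dots\cap A_n]\le\prod_{i=1}^n\P[A_i]^{1/2}.
\end{equation}
The independent variables here are the restrictions of the process to the atoms of the partition generated by the $\Lambda_i$.

\section{Two renormalization schemes}\label{sec:renorm}

\subsection{Long paths}

We embed a binary tree along a path, as in \cite{Rath}. The scales are asymptotically doubling, as in \cite{PT}, so that the number of leaves is linear in the distance travelled.

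\begin{proof}[Proof of Proposition~\ref{prop:paths}]
Put $g_k=(3/2)^kD$, $L_0=3r$ and $L_k=2L_{k-1}+g_k$. Then $L_k\le4D\,2^k$. A \emph{$k$-path} is a path that starts at some point $a$, its root, and is stopped at its first visit to $S(a,L_k)$.

Let $k\geq1$. A $k$-path from $a$ to $b$ has two children: the $(k-1)$-paths obtained by following it forwards from $a$ and backwards from $b$. They lie in $B(a,L_{k-1})$ and $B(b,L_{k-1})$, hence at distance at least $g_k$ from each other. Iterating from an $n$-path $\gamma$ produces $2^n$ paths of order $0$.

Round the roots of these paths to the lattice $d^{-1/2}r\Z^d$, which moves each by at most $r/2$. Call the resulting list $(z_1,\dots,z_{2^n})$ the skeleton of $\gamma$, with $z_1$ coming from the root of $\gamma$. It has three properties.
\begin{enumerate}
\item[(a)] For each $i$, $\gamma$ contains a path $\gamma_i\subset B(z_i,2r)$ joining $B(z_i,r)$ to $S(z_i,2r)$.
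\item[(b)] For each $i$ and $1\le k\le n$, there are $2^{k-1}$ indices $j$ whose last common ancestor with $i$ is a $k$-path. For these, $|z_i-z_j|\ge g_k-r\ge g_k/2$.
\item[(c)] Given $z_1$, there are at most $(CD/r)^{d2^n}$ possible skeletons.
\end{enumerate}
For (c), each of the $2^{n-k}$ paths of order $k$ introduces one new root, with at most $(C2^kD/r)^d$ possible roundings, and $\sum_k k2^{-k}<\infty$.

Fix a possible skeleton. Let $\Lambda_i=\LL_{B(z_i,2r)}$ and $\Lambda_i'=\Lambda_i\setminus\bigcup_{j\ne i}\Lambda_j$. Since $2(2/3)^{d-1}\le8/9$, property (b) and \eqref{eq:two} give
\[
\mu(\Lambda_i\setminus\Lambda_i')\le C\sum_{k\ge1}2^k(r^2/g_k)^{d-1}\le C_0(r^2/D)^{d-1}.
\]
Let $F_i$ be the event that $B(z_i,r)\leftrightarrow S(z_i,2r)$ in $\V(\omega^u\cap\Lambda_i')$. These events are independent. Intersecting $F_i$ with the independent event that $\omega^u$ has no line in $\Lambda_i\setminus\Lambda_i'$ shows that
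\[
\P[F_i]\le p':=\exp\big(C_0u(r^2/D)^{d-1}\big)p_u(r).
\]

If $F_i$ fails, then $\gamma_i$ meets a cylinder with axis in $\Lambda_i'$, and the sets $\Lambda'_i$ are disjoint. So if $\gamma$ meets at most $2^{n-1}$ cylinders, at least $2^{n-1}$ of the $F_i$ occur. Given $z_1$, the probability that such an $n$-path exists is therefore at most
\[
\big(2(CD/r)^d\sqrt{p'}\big)^{2^n}\le e^{-2^n},
\]
provided that $c_0$ in \eqref{eq:criterion} is small enough.

For large $R$, choose $n$ with $L_n\le R<L_{n+1}$, so that $2^n\ge R/(8D)$. Every path from $B_R$ to $S_{2R}$ begins with an $n$-path. A union bound over the at most $CR^d$ values of $z_1$ finishes the proof.
\end{proof}

If $u>u_+$, then \eqref{eq:criterion} holds with $D=3r^2$ and $r$ large, which proves Theorem~\ref{thm:fpp}(i).

To see that $u_+<\infty$, cover $S_{3/2}$ by finitely many balls of radius $1/2$. Each of them is contained in a cylinder except with probability $e^{-cu}$, so $p_u(1)\le Ce^{-cu}$. Thus \eqref{eq:criterion} holds with $r=1$, a large fixed $D$, and all large $u$.

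If $u<u_+$, then \eqref{eq:criterion} must fail for $D=3r^2$ and every $r$. Hence
\begin{equation}\label{eq:lower}
p_u(r)\ge c\,r^{-2d}\qquad\text{for all }r\ge1\text{, when }u<u_+.
\end{equation}

\subsection{Separating sets}

The use of three boxes that no line can visit simultaneously goes back to \cite{HST} and \cite{AT}. Combined with \eqref{eq:finner}, it requires no decoupling inequality.

\begin{proof}[Proof of Proposition~\ref{prop:renorm}]
By rescaling we may take $R=1$; the intensity will play no role. Let $\ell$ be a large odd integer. The $k$-cubes are the sets
\[
\ell^kx+\big([-\ell^k/2,\ell^k/2]^d\cap\Z^d\big),\qquad x\in\Z^d.
\]
Each is a union of $\ell^d$ cubes of order $k-1$. A set $W\subset\Z^d$ \emph{occupies} a $0$-cube if it contains it, and occupies a $k$-cube if it occupies more than half of its $(k-1)$-cubes.

For adjacent $k$-cubes $Q,Q'$, let $A(Q,Q')$ be the event that some $W\subset Q\cup Q'$ occupies exactly one of them, and that every edge between $W$ and $(Q\cup Q')\setminus W$ has a bad endpoint. Let $q_k$ be the supremum of the probabilities of these events. Then $q_0\le2\varepsilon_0$.

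Suppose that $A(Q,Q')$ occurs with $k\ge1$. The set $W$ occupies a proportion between $1/4$ and $3/4$ of the $(k-1)$-cubes of $Q\cup Q'$. By the edge-isoperimetric inequality in a box, there are at least $c\ell^{d-1}$ adjacent pairs of $(k-1)$-cubes of which exactly one is occupied. The event $A$ occurs for each of these pairs.

Measure lengths in units of $\ell^{k-1}$, and represent each pair by the centre of one of its cubes. We obtain at least $c\ell^{d-1}$ distinct lattice points in a box of side $2\ell$. The event attached to each point depends only on the lines passing within a distance $C_*=C_*(d)$ of it.

Two of these points are at distance at least $c\ell^{(d-1)/d}$. If a line passes within $C_*$ of both and of a third point of the box, then the third point is within $C\ell^{1/d}$ of the line through the first two. At most $C\ell^{2-1/d}$ lattice points of the box satisfy this. Since $d\geq3$, we can fix $\ell=\ell(d)$ so that this number is smaller than the number of our points.

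Hence $A$ occurs for three pairs such that no line is relevant to all three. By \eqref{eq:finner} and a union bound, $q_k\le\Gamma q_{k-1}^{3/2}$ with $\Gamma=\Gamma(d)\geq 1$. If $2\Gamma^2\varepsilon_0\le e^{-1}$, induction gives $\Gamma^2q_k\le\exp(-(3/2)^k)$.

Let $Q_j$ be the $j$-cube centred at the origin, and suppose that no infinite good path starts in $Q_k$. Let $W$ be the union of $Q_k$ and the good clusters that meet it. Then $W$ is finite, and every edge leaving $W$ has a bad endpoint. It occupies $Q_k$, but not $Q_j$ for large $j$. So for some $j\ge k$ it occupies $Q_j$ and not $Q_{j+1}$. Then $A$ occurs for two adjacent $j$-cubes of $Q_{j+1}$.

The probability of this is at most $C\sum_{j\ge k}q_j\le C\exp(-(3/2)^k)$. The claim follows with $\rho=\log(3/2)/\log\ell$.
\end{proof}

\section{Deleting cylinders and the bridging lemma}\label{sec:bridge}

\subsection{The deletion inequality}

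\begin{proof}[Proof of Lemma~\ref{lem:deletion}]
Restrict all configurations to a set of lines of measure $M<\infty$ that determines $E$. The law of $\omega^v$ has density $e^{(u-v)M}(v/u)^{|\omega|}$ with respect to the law of $\omega^u$.

The quantity $|\omega|-N_E(\omega)$ is the largest size of a subset of $\omega$ that belongs to $E$, so it is increasing in $\omega$. Hence $f(\omega)=(v/u)^{|\omega|-N_E(\omega)}$ is bounded and decreasing. On $E$ it equals $(v/u)^{|\omega|}$. Harris' inequality gives
\[
\E[f(\omega^u)]\;\P[\omega^u\in E]\le\E\big[(v/u)^{|\omega^u|}1_{\{\omega^u\in E\}}\big].
\]
After multiplication by $e^{(u-v)M}$, the first factor on the left becomes $\E[(u/v)^{N_E(\omega^v)}]$, and the right side becomes $\P[\omega^v\in E]$.
\end{proof}

For $x,y\in\R^d$, let $E(x,y)$ be the event that $B(x,1)$ and $B(y,1)$ are vacant and are connected in the vacant set inside $B(x,|x-y|+1)$. Write $N_\omega(x,y)=N_{E(x,y)}(\omega)$.

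\begin{lemma}\label{lem:tail}
For $v<u_+$ there are $c,C>0$ such that, for all $x,y\in\R^d$ and $t\geq0$,
\[
\P[N_{\omega^v}(x,y)\ge t]\le C(1+|x-y|)^{4d}e^{-ct}.
\]
\end{lemma}

\begin{proof}
Fix $u\in(v,u_+)$ and put $s=|x-y|$. By Lemma~\ref{lem:deletion} and Markov's inequality, it suffices to show that $\P[\omega^u\in E(x,y)]\ge c(1+s)^{-4d}$. This is clear for $s\le1$. For $s>1$ we use symmetry and Harris' inequality, as in \cite[Lemma~6.1]{Cerf}.

Apply \eqref{eq:lower} with $r=s+1$, and cover $B_{s+1}$ by $Cs^d$ unit balls. Translation invariance gives
\[
\P[B(x,1)\leftrightarrow S(x,s)\text{ in }\V^u]\ge cs^{-3d}.
\]
Stop the path at its first visit to $S(x,s)$, and cover this sphere by $Cs^{d-1}$ unit balls centred on it. Rotation invariance gives
\[
\P[B(x,1)\leftrightarrow B(y,1)\text{ in }\V^u\cap B(x,s)]\ge cs^{-4d}.
\]
By Harris' inequality, requiring the two unit balls to be vacant costs only a constant factor.
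\end{proof}

Let $\mathbb G=d^{-1/2}\Z^d$. Every point of $\R^d$ is within distance $1/2$ of $\mathbb G$.

\begin{proof}[Proof of Theorem~\ref{thm:fpp}(ii)]
If $x',y'\in\mathbb G$ are within $1/2$ of $x,y$, then $T^u(x,y)\le N_{\omega^u}(x',y')$. Apply Lemma~\ref{lem:tail} to the at most $CR^{2d}$ pairs in $\mathbb G\cap B_{R+1}$.
\end{proof}

\begin{remark}\label{rem:optimal}
Take $\lfloor R^{1/3}\rfloor$ points on a radius of $B_R$, with spacing $R^{2/3}$. By \eqref{eq:two}, for large $R$ the numbers of cylinders containing one of these points and no other are independent Poisson variables of mean at least $u/2$. With high probability their maximum exceeds $c\log R/\log\log R$. So does $\sup_{x,y\in B_R}T^u(x,y)$.
\end{remark}

\subsection{The bridging lemma}

For $m\ge100$, say that $z$ is \emph{$(m,t)$-good} for $\omega$ if $N_\omega(x,y)\le t$ for all $x,y\in\mathbb G\cap B(z,100m)$. This is a decreasing event, determined by the lines in $\LL_{B(z,400m)}$. By Lemma~\ref{lem:tail}, for each $v<u_+$ there is $A=A(d,v)\geq1$ such that
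\begin{equation}\label{eq:good}
\P[z\text{ is not }(m,A\log m)\text{-good for }\omega^v]\le m^{-4d}\qquad\text{for all }m\ge100.
\end{equation}

\begin{lemma}[Bridging]\label{lem:bridging}
There is $C_1=C_1(d)$ with the following property. Let $z$ be $(m,t)$-good for $\omega$, let $P$ be a set of at most two lines, and let $x,y\in B(z,m)\cap\V(P)$. Then some path from $x$ to $y$ in $B(z,100m)\cap\V(P)$ meets at most $C_1t$ cylinders of $\omega$.
\end{lemma}

\begin{proof}
Rounding to $\mathbb G$ gives two facts about points $a,a'\in B(z,60m)$.
\begin{enumerate}
\item[(1)] Some path from $a$ to $a'$ inside $B(a,|a-a'|+3)$ meets at most $t$ cylinders.
\item[(2)] At most $Ct$ cylinders meet $B(a,30)$. Indeed, $N_\omega(w,w)$ is the number of cylinders meeting $B(w,1)$.
\end{enumerate}
If $P$ is empty, (1) suffices. Otherwise write $P=\{\ell_1,\ell_2\}$, allowing $\ell_1=\ell_2$. As $d\ge3$, there is a unit vector $n$ orthogonal to both lines. Call $h(w)=(w-z)\cdot n$ the height of $w$. The line $\ell_i$ has a constant height $h_i$, and its cylinder lies in $\{|h-h_i|\le1\}$.

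One of the five intervals $[10jm,10(j+1)m]$, $1\le j\le5$, is disjoint from both $[h_1-1,h_1+1]$ and $[h_2-1,h_2+1]$. Let $H$ be its midpoint. Move $x$ and $y$ in the direction $n$ to points $x^*$ and $y^*$ of height $H$. Since $|x^*-y^*|\le2m$, the path from $x^*$ to $y^*$ given by (1) lies in $\V(P)$. It remains to join $x$ to $x^*$; the case of $y$ is the same.

Cut the segment $[x,x^*]\subset B(z,56m)$ into pieces of two kinds. At most three pieces consist of points whose heights differ from both $h_1$ and $h_2$ by at least $5$. At most two pieces make up the rest, and these have length at most $20$. The endpoints of all pieces lie in $\V(P)$.

For a piece $[a,b]$ of the first kind, use (1) to join its midpoint to $a$ and to $b$. These paths have heights in $[h(a)-3,h(b)+3]$, so they lie in $\V(P)$. They stay in $B(z,100m)$.

For a piece $[a,b]$ of the second kind, choose a unit vector $e\perp n$ that makes an angle of at least $\pi/4$ with both lines. Such a vector exists because $n^\perp$ has dimension at least two. The plane $a+\mathrm{span}(n,e)$ contains $b$, and it cuts the two cylinders in compact convex sets of diameter at most $2\sqrt2$.

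In this plane, some circle centred at $a$ with radius in $(20,30)$ misses both sets. From each of $a$ and $b$ there is also a ray that misses both sets, because two closed half-planes whose boundaries pass through a given point share a ray from that point. The two rays and the circle join $a$ to $b$ in $B(a,30)\cap\V(P)$. By (2), this path meets at most $Ct$ cylinders.

We have concatenated a bounded number of paths, which proves the lemma.
\end{proof}

\section{Local uniqueness}\label{sec:unique}

We now prove Proposition~\ref{prop:unique}. Fix $0<v'<v<u_+$ and take $A$ from \eqref{eq:good}. Let $J=100d^2$, and define $\delta\in(0,1)$ by $(1-\delta)^J=v'/v$. Choose $\beta\in(0,1/100]$ so small that
\begin{equation}\label{eq:beta}
2C_1A\beta\log(1/\delta)\le1/400.
\end{equation}
Throughout the section $R$ is large, and
\[
m=2(12R)^\beta,\quad t=A\log m,\quad D=m^3,\quad N=\lceil2/\beta\rceil,\quad\Delta=R^{9/10}.
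\]
Write $\omega=\omega^v$. Let $\Cl$ be the set of clusters of $\V(\omega)\cap B_{5R}$ that meet $S_{5R}$, and let $\Cl_s$ be the set of those that also meet $B_s$.

\subsection{Regular configurations}

Call $\omega$ \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] $B(z,m/2)\leftrightarrow S(z,12R)$ in $\V(\omega)$ for every $z\in\Z^d\cap B_{4R}$.
\item[(R2)] $|\Cl|\le R^{d^2}$.
\item[(R3)] Among any $N$ points of $\Z^d\cap B_{4R}$ with mutual distances in $[D/2,3ND]$, at least one is $(m,2t)$-good.
\item[(R4)] If $z,z'\in B_{4R}$ and $|z-z'|\ge\Delta$, then at most two cylinders meet both $B(z,100m)$ and $B(z',100m)$.
\end{enumerate}

\begin{lemma}\label{lem:regular}
As $R\to\infty$,
\[
\P[\omega\text{ is not regular}]\le CR^d\,\P[B_{(12R)^\beta}\not\leftrightarrow S_{12R}\text{ in }\V^v]+o(1).
\]
\end{lemma}

\begin{proof}
The first term is a union bound for (R1).

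For (R2) we use Warren's theorem \cite{War}: the complement in $\R^d$ of the zero sets of $n\geq d$ polynomials of degree at most two has at most $(Cn)^d$ components. With probability tending to one, at most $CR^{d-1}$ cylinders meet $B_{5R}$. Apply the theorem to their boundaries and to $S_{5R}$. Every cluster of $\V(\omega)\cap B_{5R}$ contains one of the resulting components, so $|\Cl|\le CR^{d(d-1)}$.

For (R3), fix points $z_1,\dots,z_N$ as in the statement. There are at most $C_NR^dm^{3dN}$ choices. Let $\Lambda$ be the set of lines that belong to at least two of the sets $\LL_{B(z_i,400m)}$. By \eqref{eq:two}, $\mu(\Lambda)\le C_Nm^{-(d-1)}$. Hence
\[
\P[|\omega\cap\Lambda|>t]\le(C_Nvm^{-(d-1)})^t,
\]
which is smaller than any power of $R$.

The events that $z_i$ is not $(m,t)$-good for $\omega\setminus\Lambda$ are independent. By \eqref{eq:good} and monotonicity, each has probability at most $m^{-4d}$. If one of them fails and $|\omega\cap\Lambda|\le t$, then the corresponding point is $(m,2t)$-good for $\omega$. So (R3) fails with probability at most $C_NR^dm^{-dN}+o(1)=o(1)$.

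For (R4), suppose that the cylinders of two lines $\ell,\ell'$ meet both balls. Then $\ell'$ is within $Cm$ of $\ell$ at two places that are at least $\Delta/2$ apart. By linear extrapolation, $\ell'$ passes within $w=CmR/\Delta$ of the two points of $\ell$ that are at distance $R$ from its point nearest to the origin. Given $\ell$, the set of such $\ell'$ has measure at most $C(w^2/R)^{d-1}$, by \eqref{eq:two}.

By the Mecke formula, the expected number of triples of lines violating (R4) is therefore at most
\[
CR^{d-1}(w^2/R)^{2(d-1)}=C(w^4/R)^{d-1}.
\]
This tends to zero because $w\le CR^{11/100}$.
\end{proof}

\subsection{Disjoint bridges}

Put $k=2C_1t$ and $s_j=(4-2j/J)R$ for $0\le j\le J$. Given a partition $\Cl_{s_j}=\mathcal A\sqcup\mathcal B$, a \emph{witness} is a set $W\subset\omega$ with $|W|\le k$ such that some member of $\mathcal A$ is connected to some member of $\mathcal B$ in $\V(\omega\setminus W)\cap B_{5R}$. A witness is never empty. The next lemma is deterministic.

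\begin{lemma}\label{lem:witness}
Let $\omega$ be regular and $0\le j<J$. If both $\mathcal A$ and $\mathcal B$ contain a cluster meeting $B_{s_{j+1}}$, then there are at least $R^{1/40}$ pairwise disjoint witnesses.
\end{lemma}

\begin{proof}
Call $z\in\Z^d$ a \emph{contact} if $B(z,m)$ meets both a member of $\mathcal A$ and a member of $\mathcal B$. We first show:
\begin{equation}\label{eq:sphere}
\parbox{0.8\textwidth}{if a sphere $\Sigma\subset B_{s_j-m}$ meets both a member of $\mathcal A$ and a member of $\mathcal B$, then there is a contact within distance $\sqrt d$ of $\Sigma$.}
\end{equation}
By (R1), every point of $\Sigma$ is within $2m/3$ of a member of $\Cl_{s_j}$. So the points of $\Sigma$ within $2m/3$ of $\bigcup\mathcal A$, and those within $2m/3$ of $\bigcup\mathcal B$, form two non-empty closed sets that cover $\Sigma$. As $\Sigma$ is connected, these sets intersect. A lattice point nearest to a common point is a contact, which proves \eqref{eq:sphere}.

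Let $M=\lfloor R^{1/10}/(2J)\rfloor$. For $1\le i\le M$, the sphere centred at the origin with radius $s_{j+1}+2i\Delta\le s_j-R/J$ meets both sides of the partition. So there is a contact $y_i$ within $\sqrt d$ of it.

The clusters of $\Cl$ that meet $B(y_i,m)$ reach $S_{5R}$. Hence each sphere $S(y_i,lD)$, $1\le l\le N$, also meets both sides. These spheres lie in $B_{s_j-m}$, since $ND=o(\Delta)$. Applying \eqref{eq:sphere} to them gives $N$ contacts with mutual distances in $[D/2,3ND]$. By (R3), one of them, say $z_i$, is $(m,2t)$-good. The points $z_1,\dots,z_M$ lie in $B_{4R}$ and have mutual distances at least $\Delta$.

Take a maximal family of pairwise disjoint witnesses, and let $W^*$ be its union. Suppose that for some $i$ the set $P=W^*\cap\LL_{B(z_i,100m)}$ has at most two elements. Apply Lemma~\ref{lem:bridging} to a point of $\bigcup\mathcal A$ and a point of $\bigcup\mathcal B$ in $B(z_i,m)$. The resulting path lies in $B(z_i,100m)\subset B_{5R}$ and avoids the cylinders of $P$. The lines whose cylinders it meets thus form a witness disjoint from $W^*$, contradicting maximality.

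So each ball $B(z_i,100m)$ is met by the cylinders of three lines of $W^*$. By (R4), different values of $i$ give different triples. Hence $|W^*|^3\ge M$, and the family has at least $M^{1/3}/k\ge R^{1/40}$ members.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unique}}

In each of $J$ rounds, mark every line of $\omega$ with probability $\delta$, independently of everything else. Let $\omega_j$ be the set of lines not marked in any of the first $j$ rounds. The pair $(\omega,\omega_J)$ has the law of $(\omega^v,\omega^{v'})$. We condition on a regular $\omega$.

Two members of $\Cl$ belong to the same \emph{$j$-group} if they are connected in $\V(\omega_j)\cap B_{5R}$. Let $\mathcal G_j$ be the set of $j$-groups that contain a member of $\Cl_{s_j}$, and put $a=R^{1/100}$. We claim that, conditionally on the first $j$ rounds,
\begin{equation}\label{eq:reduce}
|\mathcal G_{j+1}|\le\max\big(1,|\mathcal G_j|/a\big)
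\end{equation}
with probability at least $1-\exp(-\tfrac12R^{1/50})$.

A subset $\mathcal H\subset\mathcal G_j$ defines a partition $\Cl_{s_j}=\mathcal A\sqcup\mathcal B$, where $\mathcal A$ consists of the clusters whose group is in $\mathcal H$. Call $\mathcal H$ \emph{relevant} if $|\mathcal H|\le a$ and both parts contain a cluster meeting $B_{s_{j+1}}$.

For each relevant $\mathcal H$, fix $R^{1/40}$ or more disjoint witnesses, as provided by Lemma~\ref{lem:witness}. By \eqref{eq:beta}, $\delta^k\ge R^{-1/200}$. So the probability that none of these witnesses is entirely marked in round $j+1$ is at most
\[
\exp(-\delta^kR^{1/40})\le\exp(-R^{1/50}).
\]
By (R2), there are at most $\exp(Ca\log R)$ relevant subsets. Thus, with the probability stated in the claim, every relevant $\mathcal H$ is connected after round $j+1$ to a group of $\mathcal G_j\setminus\mathcal H$.

Assume this, and suppose that $|\mathcal G_{j+1}|\ge2$. For $G\in\mathcal G_{j+1}$, let $\mathcal H(G)$ be the set of groups in $\mathcal G_j$ contained in $G$. Both parts of the associated partition contain a cluster meeting $B_{s_{j+1}}$. However, $\mathcal H(G)$ is not connected after round $j+1$ to any other group of $\mathcal G_j$. So it is not relevant, which means that $|\mathcal H(G)|>a$. The sets $\mathcal H(G)$ are pairwise disjoint, and \eqref{eq:reduce} follows.

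Since $|\mathcal G_0|\le R^{d^2}=a^J$, iterating \eqref{eq:reduce} gives $|\mathcal G_J|\le1$ with conditional probability at least $1-J\exp(-\tfrac12R^{1/50})$. As $s_J=2R$, this is the second requirement of $U(R,v,v')$. The first follows from (R1) with $z=0$. Together with Lemma~\ref{lem:regular}, this proves the proposition. \qed

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
Concatenating paths shows that $T^u$ satisfies the triangle inequality. Using the straight segment gives $\E[T^u(0,x)]\le C(1+|x|)$. By \eqref{eq:two}, the process is mixing under every non-zero translation. Kingman's theorem therefore gives a deterministic limit, which does not depend on $e$ by rotation invariance.

If $u>u_+$, the limit is positive by Theorem~\ref{thm:fpp}(i). If $u<u_+$, it vanishes by Theorem~\ref{thm:fpp}(ii).

In the latter case, put $x_j=2^{2^j}e$. By the Borel--Cantelli lemma, almost surely $T^u(x_j,x_{j+1})\le C2^j$ for all large $j$. Concatenate optimal paths through $0,x_0,x_1,\dots$. If $|x_j|<R\le|x_{j+1}|$, the resulting path reaches $S_R$ no later than $x_{j+1}$. By then it has met $O(2^j)=O(\log R)$ cylinders.
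\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slab}]
By Theorem~\ref{thm:super}, it suffices to show that $u\le u_-$. Choose $r_0$ such that the event $E$, that $B_{r_0}$ meets an unbounded vacant cluster of the slab, has probability $\theta>0$. For $a\in\{0\}^2\times\R^{d-2}$, the translate of $E$ by $a$ depends only on the lines whose projection onto $\{0\}^2\times\R^{d-2}$ passes within $w'=w\sqrt d+1$ of $a$.

Since $d\ge4$, the subspace $\{0\}^2\times\R^{d-2}$ contains a circle of radius $R/2$ centred at the origin. Fix $K$ with $K^2>2w'$. For large $R$, choose $n\ge c\sqrt R$ points on this circle with mutual distances at least $K\sqrt R$.

Each altitude of a triangle equals the product of the two adjacent sides divided by the diameter of the circumcircle. So every triangle formed by our points has all altitudes at least $K^2>2w'$, and no line passes within $w'$ of three of the points. Applying \eqref{eq:finner} to the complements of the $n$ translates of $E$ gives, for $R\ge2r_0$,
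\[
\P[B_R\not\leftrightarrow\infty\text{ in }\V^u]\le(1-\theta)^{n/2}\le e^{-c\sqrt R}.
\]
Hence $u\le u_-$.
\end{proof}

\end{document}
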